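\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem*{assumption}{Assumption}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\dP}{\check{\mathbb{P}}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mb}{\mathcal{M}_{\mathrm{B}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
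\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Van}{Van}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Ss}{SS}

\title{Cohomology Jump Loci Are Character Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every cohomology jump locus of local systems on a smooth complex projective variety, in any rank, degree and depth, is isomorphic as a reduced variety to a union of connected components of a character variety of a smooth projective surface. The isomorphism respects integrality and geometric origin. As a consequence, the higher rank form of the Beauville--Catanese conjecture on isolated points of jump loci is equivalent to Simpson's conjecture on rigid local systems. Moreover, Simpson's conjecture for all reductive groups is equivalent to its case of general linear groups.
\end{abstract}

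\maketitle

\section{Introduction}

\subsection{Motivation and overview.}
Let $X$ be a smooth connected complex projective variety. The character variety $\mb(X,n)$ parametrizes the semi-simple local systems of rank $n$ on $X$. It contains the cohomology jump loci
$$
\cV^i_k(X,n)=\{L\in\mb(X,n)\mid \dim H^i(X,L)\ge k\}.
$$
Which varieties arise in this way, and which local systems can be their isolated points?

In rank one there is a complete answer. After the work of Green--Lazarsfeld \cite{GL} and Arapura \cite{A92}, Simpson \cite{S93a} proved that $\cV^i_k(X,1)$ is a finite union of torsion translates of subtori, as conjectured by Beauville and Catanese. In particular, isolated points have finite monodromy.

In higher rank the local structure is understood. Budur and Wang \cite{BW15} attached to a deformation problem with cohomology constraints a differential graded Lie algebra together with a module. They deduced from the formality of this pair that the germs of the jump loci are resonance varieties, extending the theorem of Goldman--Millson \cite{GM} and Simpson \cite{S92} on the germs of the ambient moduli space. Less is known globally. Arapura \cite{A97} showed that the jump loci are quaternionic, and Tran \cite{T} recently described their components in rank two.

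The expected replacement of the torsion property is that isolated points of jump loci are of geometric origin, and in particular integral; see \cite{S93a,BW20} for the surrounding conjectures. For $k=0$ this is Simpson's conjecture on rigid local systems \cite{S92}. For $k>0$ it looks much stronger, because an isolated point of a jump locus may well move in a large family of local systems.

In this article we show that the cohomology constraints can always be removed, at the price of changing the variety and the rank. Every jump locus is itself a union of connected components of a character variety. Thus conditions on cohomology of arbitrary degree are converted into relations in a K\"ahler group, and the two conjectures above turn out to be the same.

We now state the results.

\subsection{Jump loci as character varieties.}
All moduli spaces and jump loci are taken with their reduced structure. The terms \emph{integral} and \emph{of geometric origin} are recalled in \ref{subsNot}. The following is proved in Section \ref{secJump}.

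\begin{theorem}\label{thmMain}
Let $X$ be a smooth connected projective variety and let $i\ge0$. There exist a smooth connected projective surface $Y$ and integers $a$ and $c>0$ with the following property. Whenever $\cV^i_k(X,n)$ is non-empty, there is an open and closed immersion
$$
\Psi:\cV^i_k(X,n)\longrightarrow \mb(Y,\,an-ck)
$$
defined over $\bQ$. A point $L$ is integral, respectively of geometric origin, if and only if $\Psi(L)$ is.
\end{theorem}

One surface serves for all ranks $n$ and all depths $k$. The depth is recorded only by the rank of the local systems on $Y$.

Following \cite{BW15}, one can also fix a semi-simple local system $W$ and consider
$$
\cV^i_k(X,n;W)=\{L\in\mb(X,n)\mid \dim H^i(X,L\otimes W)\ge k\}.
$$
Some condition on $W$ is needed here, since every irreducible $W$ of rank $n$ has $\cV^0_1(X,n;W)=\{W^\vee\}$.

\begin{theorem}\label{thmTw}
Let $W$ be of geometric origin. Then every irreducible component of $\cV^i_k(X,n;W)$ is isomorphic to an irreducible component of $\mb(Y,m)$ for some smooth projective surface $Y$ and some $m$. The isomorphism and its inverse preserve integrality and geometric origin.
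\end{theorem}

\subsection{Isolated points and rigid local systems.}
Simpson's conjecture is usually stated for an arbitrary complex reductive group $G$. Call a representation $\rho:\pi_1(X)\to G$ \emph{rigid} if its image has reductive Zariski closure and it defines an isolated point of $\Hom(\pi_1(X),G)/\!/G$. The local systems attached to $\rho$ by linear representations of $G$ need not be rigid. In Section \ref{secRigid} we express rigidity in $G$ by cohomology constraints, and obtain the following.

\begin{theorem}\label{thmEq}
Let $\mathbf P$ be one of the two properties ``of geometric origin'' and ``integral''. The following statements are equivalent.
\begin{enumerate}
\item[(a)] For every smooth projective surface $Y$ and every $m$, the irreducible local systems which are isolated points of $\mb(Y,m)$ have property $\mathbf P$.
\item[(b)] For every smooth projective variety $X$, every $W$ of geometric origin, and all $n,i,k$, the isolated points of $\cV^i_k(X,n;W)$ have property $\mathbf P$.
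\item[(c)] For every smooth projective variety $X$ and every reductive group $G$, the local systems attached to rigid representations $\pi_1(X)\to G$ have property $\mathbf P$.
\end{enumerate}
\end{theorem}

We prove only the equivalence, not the statements themselves. Among the known cases of Simpson's conjecture are rank two, due to Corlette--Simpson \cite{CS}, and integrality under the assumption of cohomological rigidity, due to Esnault--Groechenig \cite{EG} and, for general $G$, to Klevdal--Patrikis \cite{KP}. We do not claim that the rigid local systems produced here are cohomologically rigid. Likewise, we make no claim about the scheme structure on the jump loci defined in \cite{BW15}.

\subsection{Representations of reflection type.}
Suppose that $X$ has odd dimension $d\ge3$ and is embedded by a sufficiently ample linear system. Let $U$ be the space of smooth hyperplane sections $X_u$. Let $\Gamma$ be the quotient of $\pi_1(U)$ by the squares of the meridians of the discriminant. A local system $L$ on $X$ gives a representation of $\Gamma$ on the vanishing cohomology
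$$
\Van(L)=H^{d-1}(X_u,L)/H^{d-1}(X,L).
$$
Sections with two nodes, or with one cusp, give homomorphisms $(\bZ/2)^2\to\Gamma$ and $S_3\to\Gamma$. We say that a representation of $\Gamma$ is \emph{of reflection type} if its restrictions to these Weyl groups do not contain the sign character. This condition is open and closed. The main step, carried out in Section \ref{secRefl}, is that it characterizes vanishing cohomology.

\begin{theorem}\label{thmClass}
The map $L\mapsto\Van(L)$ is a bijection from the isomorphism classes of irreducible local systems on $X$ to those of non-trivial irreducible representations of $\Gamma$ of reflection type.
\end{theorem}

Hence every deformation of $\Van(L)$ comes from a deformation of $L$ which preserves the rank of $\Van(L)$. This rank is a linear expression in the Betti numbers of $L$. Multiplying $X$ by a suitable simply connected variety turns the expression into any prescribed Betti number.

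The construction of $\Van(L)$ is not new. Simpson \cite{S93b} used direct images of rank one local systems along families of hyperplane sections, and the finiteness of the local monodromy, to produce non-rigid local systems on projective varieties. Our Section \ref{secDisc} follows this idea. The principle that a Fourier-type transform should match deformations of local systems comes from Katz's work on the projective line \cite{K}. The proof of Theorem \ref{thmClass} combines Brylinski's Radon transform \cite{Br} with a sheaf-theoretic form of the extension theorem of Kashiwara--Kawai \cite{KK}. The new points are that all representations of reflection type are obtained, and that arbitrary jump loci can be encoded in this way.

\subsection{Notation.}\label{subsNot}
Varieties are over $\bC$, and are connected unless stated otherwise. Local systems and representations are complex and of finite rank. We write $h^j$ for $\dim H^j$ and $e(\cdot)$ for the topological Euler characteristic. For a finitely generated group $\pi$ we put $\mb(\pi,n)=(\Hom(\pi,GL_n)/\!/GL_n)_{\mathrm{red}}$. Its coordinate ring is generated by the functions $L\mapsto\tr L(h)$, $h\in\pi$, see \cite{Pr}.

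For a bounded constructible complex $K$ on $X$, the function $L\mapsto h^j(X,L\otimes K)$ is upper semi-continuous on $\mb(X,n)$. Indeed, it is so on the space of representations, closed invariant sets are stable under semi-simplification, and they have closed images in $\mb(X,n)$. By the Hard Lefschetz theorem \cite{S92}, a semi-simple $L$ on a smooth projective variety of dimension $d$ satisfies $h^{d-j}(X,L)=h^{d+j}(X,L)$.

A semi-simple local system is \emph{integral} if all monodromy traces, equivalently all monodromy eigenvalues, are algebraic integers. A semi-simple local system on a smooth variety is \emph{of geometric origin} if each irreducible summand is, over a dense Zariski open set, a summand of $R^jg_*\bC$ for some smooth projective morphism $g$. We use the following standard consequences of resolution of singularities and of the decomposition theorem \cite{BBD}. Geometric origin is preserved by summands, duals, tensor products, pull-backs between smooth varieties, and higher direct images under smooth projective morphisms. It can be checked after a dominant pull-back. An irreducible local system of geometric origin on a smooth projective $X$ is, up to shift, a direct summand of $Rg_*\bC_T$ for some morphism $g:T\to X$ with $T$ smooth projective.

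\section{Discriminant groups}\label{secDisc}

In this section we define the group $\Gamma$, compute the local monodromy of the vanishing cohomology, and realize $\Gamma$ as the fundamental group of a surface.

\begin{assumption}
In Sections \ref{secDisc}--\ref{secChar}, $X$ is a smooth projective variety of odd dimension $d\ge3$. It is embedded in $\bP=\bP^N$ by the complete linear system of the eleventh power of a very ample line bundle.
\end{assumption}

The linear system then surjects onto the $3$-jets at any three distinct points. To see this, multiply arbitrary cubic forms by the fourth powers of two linear forms, each vanishing at one of the points and not at the remaining point. Clearly $d\le N-2$.

Let $\dP$ be the dual projective space and $X_t$ the hyperplane section given by $t\in\dP$. Let
$$
\cX=\{(x,t)\in X\times\dP\mid x\in X_t\},\qquad q:\cX\to X,\qquad p:\cX\to\dP .
$$
Let $\Lambda\subset\cX$ be the set of pairs such that $x$ is a singular point of $X_t$. Both $\cX$ and $\Lambda$ are projective bundles over $X$, and $\dim\Lambda=N-1$. Put $\Delta=p(\Lambda)$ and $U=\dP\setminus\Delta$.

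The fiber of $\Lambda\to\dP$ over $t$ is the singular scheme of $X_t$. Let $B\subset\Delta$ be the closed set over which this fiber is infinite or has length at least $3$. For $t\in\Delta\setminus B$ the singularities of $X_t$ are of type $A_1$, $2A_1$ or $A_2$. Denote by $W_t$ the corresponding Weyl group $\bZ/2$, $(\bZ/2)^2$ or $S_3$, and by $V_t$ its reflection representation. Let $\Delta^\circ$ be the locus of type $A_1$, and let $\sigma:\Delta^\circ\to X$ send $t$ to the node of $X_t$.

\begin{lemma}\label{lemJets}
\begin{enumerate}
\item[(a)] The preimage of $B$ in $\Lambda$ has dimension at most $N-3$.
\item[(b)] $\Delta$ is an irreducible hypersurface and $\Delta^\circ$ is a dense open subset of it. The map $\sigma$ is dominant and surjective on fundamental groups.
\item[(c)] Near $t\in\Delta\setminus B$ there is a submersion $(\dP,t)\to (V_t/W_t,0)$ which induces the deformation of the singularities of $X_t$, and under which $\Delta$ is the preimage of the discriminant.
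\end{enumerate}
\end{lemma}

\begin{proof}
At a given point of $X$, being singular imposes $d+1$ conditions on the $3$-jet of a section. Being singular and not of type $A_1$ imposes $d+2$ conditions. Being singular and not of type $A_1$ or $A_2$ imposes $d+3$ conditions.

Let $(x,t)\in\Lambda$ with $t\in B$. There are three possibilities: $x$ is not of type $A_1$ or $A_2$; or there is a second singular point and one of the two is not of type $A_1$; or there are two further singular points. Conditions at distinct points are independent. So these cases give sets of dimension at most
$$
N+d-(d+3),\qquad N+2d-(2d+3),\qquad N+3d-3(d+1),
$$
and each of these numbers is $N-3$. This proves (a).

The same count shows that the preimage of $\Delta\setminus\Delta^\circ$ in $\Lambda$ has dimension at most $N-2$. So $\Delta^\circ$ is identified with a dense open subset of the projective bundle $\Lambda\to X$, which gives (b).

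For (c), the linear system surjects onto the product of the Tjurina algebras of the singular points of $X_t$. Hence it is a versal deformation of these singularities. Their miniversal base, with its discriminant, is $V_t/W_t$; see \cite{AGV}.
\end{proof}

Let $\gamma\in\pi_1(U)$ be a meridian of $\Delta$. All meridians are conjugate, and they generate $\pi_1(U)$ since $\dP$ is simply connected.

\begin{defn}
The \textbf{discriminant group} is $\Gamma=\pi_1(U)/\langle\!\langle\gamma^2\rangle\!\rangle$.
\end{defn}

By Lemma \ref{lemJets}(c), the local fundamental group of $U$ at $t\in\Delta\setminus B$ is the Artin group of $W_t$. Its quotient by the squares of the meridians is $W_t$. We obtain a homomorphism $W_t\to\Gamma$, well-defined up to conjugation.

\begin{defn}
A representation of $\Gamma$ is \textbf{of reflection type} if, for every $t\in\Delta\setminus B$, each irreducible summand of its restriction to $W_t$ is trivial or is a summand of $V_t$.
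\end{defn}

There is no condition in type $A_1$. In types $2A_1$ and $A_2$ exactly the sign character is excluded. The property passes to direct sums and to subquotients.

For a local system $L$ on $X$, let $\cH(L)$ be the local system $(R^{d-1}p_*q^*L)|_U$.

\begin{lemma}\label{lemPL}
\begin{enumerate}
\item[(a)] $\cH(L)$ is a representation of $\Gamma$ of reflection type. If $L\ne0$, every $W_t$ acts faithfully on it.
\item[(b)] On a punctured tubular neighborhood of $\Delta^\circ$, the $(-1)$-eigenspace of the meridian on $\cH(L)$ is isomorphic to $\sigma^*L\otimes\kappa$. Here $\kappa$ is a rank one local system with monodromy in $\{\pm1\}$, independent of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t\in\Delta\setminus B$ and let $u\in U$ be close to $t$. Write $F_x$ for the Milnor fiber at a singular point $x$ of $X_t$. Since $L$ is constant on the Milnor balls, the vanishing cycle sequence reads
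\begin{equation}\label{eqVC}
H^{d-1}(X_t,L)\to H^{d-1}(X_u,L)\to\bigoplus_x L_x\otimes H^{d-1}(F_x,\bC)\to H^d(X_t,L).
\end{equation}
It is equivariant for the local fundamental group, which acts trivially on the two outer terms. As $d$ is odd, this group acts on $\bigoplus_xH^{d-1}(F_x,\bC)$ through the reflection representation $V_t$, see \cite{AGV}.

Take first $t\in\Delta^\circ$. Then $\gamma$ acts by $1$ on a subspace of $H^{d-1}(X_u,L)$ and by $-1$ on the quotient, so $\gamma^2=1$. For arbitrary $t\in\Delta\setminus B$, (\ref{eqVC}) is therefore a sequence of $W_t$-modules. The third term has no trivial summand, so the last map is zero. This proves (a).

As $t$ moves in $\Delta^\circ$, the middle map of (\ref{eqVC}) is a map of local systems on the punctured tubular neighborhood. It identifies the $(-1)$-eigenspace with its target. This gives (b), with $\kappa$ the local system of the groups $H^{d-1}(F_x,\bC)$, which has a $\bZ$-structure.
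\end{proof}

We now make some choices. The group $\Gamma$ acts on $H^{d-1}(X_u,\bZ)$ modulo torsion. Let $\Gamma\to\bar\Gamma$ be the finite quotient obtained by reducing this action modulo $3$. By Lemma \ref{lemPL}(a) and Minkowski's lemma, every $W_t$ injects into $\bar\Gamma$. Let $S$ be the normalization of $\dP\setminus B$ in the corresponding Galois cover of $U$. Locally $S\to\dP\setminus B$ is the pull-back of $V_t\to V_t/W_t$ by a submersion. Hence $S$ is smooth, and the ramification index over $\Delta$ is $2$.

Fix a point $u_0\in U$, and a Whitney stratification of $\Delta$ compatible with $B$ and with the three singularity types. Let $\Bbbk\subset\bC$ be a countable algebraically closed field over which these data are defined. Among the planes of $\dP$ through $u_0$, fix a plane $\Pi$ which is generic over $\Bbbk$. It misses $B$ and is transverse to the strata. By the Zariski--Lefschetz theorem \cite{GoM}, $\pi_1(\Pi\cap U)=\pi_1(U)$.

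\begin{prop}\label{propY}
There exist a smooth projective surface $Y$, a dominant morphism $f:Y\to\Pi$, and an isomorphism $\pi_1(Y)\cong\Gamma$ whose composition with $\pi_1(f^{-1}U)\to\pi_1(Y)$ is induced by $f$.
\end{prop}

\begin{proof}
The preimage $S_\Pi$ of $\Pi$ in $S$ is a smooth connected projective surface. By \cite{Se} there is a simply connected smooth projective variety $Q$ with a free action of $\bar\Gamma$. Then $Y'=(S_\Pi\times Q)/\bar\Gamma$ is smooth and projective, and it maps to $\Pi$.

Over $\Pi\cap U$ this map is a fiber bundle with fiber $Q$, so this open part of $Y'$ has fundamental group $\pi_1(U)$. Its complement is a divisor whose meridians are conjugate to $\gamma^2$. Hence $\pi_1(Y')=\Gamma$. Take for $Y$ a general complete intersection surface in $Y'$. It has the same fundamental group. It meets every fiber over $\Pi\cap U$, so it dominates $\Pi$.
\end{proof}

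\section{Representations of reflection type}\label{secRefl}

In this section we prove Theorem \ref{thmClass}. We write $\Ss(F)$ for the microsupport of a perverse sheaf $F$. It is a closed conic Lagrangian subvariety of the cotangent bundle. We write $\bP\Ss(F)$ for its projectivization.

First we recall the Radon transform. Let $I\subset\bP\times\dP$ be the incidence variety, with projections $p_1$ and $p_2$. It is the projectivized cotangent bundle of both $\bP$ and $\dP$. By biduality, $\Lambda\subset I$ is the projectivized conormal variety of both $X$ and $\Delta$.

\begin{theorem}[\cite{Br}]\label{thmRadon}
Let $F$ be a non-constant simple perverse sheaf on $\bP$. The perverse cohomology sheaves of $Rp_{2*}p_1^*F[N-1]$ have altogether exactly one non-constant composition factor $\Rad(F)$, and it lies in degree $0$. The map $\Rad$ is a bijection between the isomorphism classes of non-constant simple perverse sheaves on $\bP$ and on $\dP$. Moreover, $\bP\Ss(\Rad (F))=\bP\Ss(F)$ inside $I$.
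\end{theorem}

The next lemma is the form in which we use the extension theorem of \cite{KK}.

\begin{lemma}\label{lemConn}
Let $F$ be a simple perverse sheaf on a smooth variety $M$ of dimension $N$. Partition the irreducible components of $\Ss(F)$ into two non-empty sets, with unions $\Sigma_1$ and $\Sigma_2$. Then $\dim(\Sigma_1\cap\Sigma_2)=N-1$.
\end{lemma}

\begin{proof}
Consider the complex $K=\mu hom(F,F)$ on $T^*M$. We have $H^0(T^*M,K)=\End(F)=\bC$ by \cite[4.4.2]{KS}. Both $K$ and the section of $H^0(K)$ given by the identity have support equal to $\Ss(F)$, by \cite[6.1.3]{KS}. The complex $K[N]$ is perverse, by \cite[10.3.20]{KS}.

Suppose that $Z=\Sigma_1\cap\Sigma_2$ has dimension at most $N-2$. By perversity, the cohomology of $K$ with supports in $Z$ vanishes in degrees less than $2$. So $H^0(T^*M\setminus Z,K)=\bC$. On the other hand, the support of $K$ in $T^*M\setminus Z$ is the disjoint union of the closed sets $\Sigma_1\setminus Z$ and $\Sigma_2\setminus Z$. This splits $H^0(T^*M\setminus Z,K)$ into two summands, and the identity has a non-zero component in each. This is a contradiction.
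\end{proof}

By the Lefschetz hyperplane theorem, $H^{d-1}(X,L)$ is a constant local subsystem of $\cH(L)$. We define $\Van(L)$ to be the quotient. It is additive in $L$, and it is of reflection type by Lemma \ref{lemPL}.

\begin{prop}\label{propVan}
Let $L$ be an irreducible local system of rank $n$ on $X$, and regard $L[d]$ as a perverse sheaf on $\bP$.
\begin{enumerate}
\item[(a)] $\Van(L)$ is irreducible and non-trivial, and $\Rad(L[d])=\IC(\Van(L))$.
\item[(b)] For $j\ne d-1$, the local system $(R^jp_*q^*L)|_U$ is constant.
\item[(c)] For $u\in U$,
$$
\rk\Van(L)=n\big(e(X_u)-e(X)\big)-\big(h^d(X,L)-h^{d-1}(X,L)\big).
$$
\end{enumerate}
\end{prop}

\begin{proof}
The Radon transform of $L[d]$ is $Rp_*q^*L[d+N-1]$. Apply the decomposition theorem for semi-simple local systems \cite{Sab} together with Theorem \ref{thmRadon}. They show that this complex is the direct sum of $F=\Rad(L[d])$ and of shifted constant sheaves. This gives (b). It also shows that $\cH(L)$ is the sum of $F|_U[-N]$ and a constant local system. By Lemma \ref{lemPL}, $\cH(L)$ is not constant. So $F$ has full support, and $F|_U[-N]$ is irreducible and non-trivial.

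By the same decomposition, the constant summand of $\cH(L)$ is the image of $H^{d-1}(\cX,q^*L)$ in $H^{d-1}(X_u,L)$. The cohomology $H^*(\cX,q^*L)$ is generated by $H^*(X,L)$ and the hyperplane class of $\dP$, and the latter restricts to zero on $X_u$. So this image is $H^{d-1}(X,L)$, which proves (a).

Put $s=\sum_{j<d-1}(-1)^jh^j(X,L)$. The hyperplane theorem, and Hard Lefschetz on $X_u$ and on $X$, give
$$
n\,e(X_u)=h^{d-1}(X_u,L)+2s,\qquad n\,e(X)=-h^d(X,L)+2h^{d-1}(X,L)+2s .
$$
Subtracting these equalities gives (c).
\end{proof}

\begin{theorem}{\bf [= Theorem \ref{thmClass}.]}\label{thmClass2}
Every non-trivial irreducible representation $E$ of $\Gamma$ of reflection type is isomorphic to $\Van(L)$ for a unique irreducible local system $L$ on $X$.
\end{theorem}

\begin{proof}
View $E$ as a local system on $U$, and let $\IC(E)$ be its intermediate extension to $\dP$. We claim that over $\dP\setminus B$ the set $\bP\Ss(\IC(E))$ is contained in $\Lambda$.

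The claim is local near $t\in\Delta\setminus B$. There $\IC(E)$ is a direct sum of constant sheaves and of intermediate extensions of irreducible summands of $V_t$. By Lemma \ref{lemJets}(c), each of the latter is, up to shift, the pull-back by a submersion of a summand of $\phi_*\bC$, where $\phi$ is one of the finite maps
$$
z\mapsto z^2,\qquad (z,w)\mapsto(z^3+wz,\,w).
$$
A non-zero covector in $\Ss(\phi_*\bC)$ annihilates the image of $d\phi$ at some critical point \cite[5.4.4]{KS}. The critical locus of $\phi$ is a smooth irreducible divisor, along which $d\phi$ has corank one. Therefore these covectors lie in the closure of the conormal bundle of the smooth part of the branch divisor. This proves the claim.

Since $E$ is non-trivial and the meridians generate $\pi_1(U)$, the meridian $\gamma$ acts non-trivially on $E$. Hence $\Lambda$ is an irreducible component of $\bP\Ss(\IC(E))$. By the claim, all the other components lie over $B$. By Lemma \ref{lemJets}(a), they meet $\Lambda$ in dimension at most $N-3$.

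Let $F$ be the simple perverse sheaf on $\bP$ with $\Rad(F)=\IC(E)$. By Theorem \ref{thmRadon}, the conormal bundle $\Sigma_1=T^*_X\bP$ is a component of $\Ss(F)$. Let $\Sigma_2$ be the union of the other components; a priori it may include the zero section. Outside the zero section, $\Sigma_1\cap\Sigma_2$ has dimension at most $N-2$ by the previous paragraph. Inside the zero section it is contained in $X$, and $d\le N-2$. By Lemma \ref{lemConn}, $\Sigma_2$ is empty.

Thus $\Ss(F)=T^*_X\bP$. This means that $F$ is supported on $X$ and is locally constant there \cite[5.4.4, 5.4.5]{KS}. So $F=L[d]$ with $L$ irreducible, and $E\cong\Van(L)$ by Proposition \ref{propVan}(a). Uniqueness holds because $\Rad$ is injective.
\end{proof}

\section{Character varieties of discriminant groups}\label{secChar}

We now show that the bijection of Theorem \ref{thmClass2} is algebraic, also at reducible points and across the jumps of $\rk\Van(L)$. Using Proposition \ref{propY}, we identify $\mb(\Gamma,m)$ with $\mb(Y,m)$.

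\begin{defn}
For $n,m\ge1$ put
\begin{align*}
D_{n,m}&=\{L\in\mb(X,n)\mid \rk\Van(L)\le m\},\\
C_{n,m}&=\{E\in\mb(\Gamma,m)\mid E\text{ is of reflection type and }\tr E(\gamma)=m-2n\}.
\end{align*}
For $L\in D_{n,m}$, let $\Psi(L)$ be the direct sum of $\Van(L)$ and the trivial representation of rank $m-\rk\Van(L)$.
\end{defn}

The multiplicity of a given irreducible $W_t$-module in $E$ is an integer-valued regular function of $E$, hence is locally constant. So $C_{n,m}$ is a union of connected components of $\mb(\Gamma,m)$. It is defined over $\bQ$.

\begin{lemma}\label{lemTr}
\begin{enumerate}
\item[(a)] For each $g\in\pi_1(U)$ there are finitely many $h_l\in\pi_1(X)$ and $c_l\in\bZ$ such that, for all $L\in D_{n,m}$,
$$
\tr\Psi(L)(g)=m-n\,e(X_u)+\sum_l c_l\tr L(h_l).
$$
\item[(b)] For each $h\in\pi_1(X)$ there are an element $\tilde h\in\pi_1(U)$ commuting with $\gamma$ and a sign $\eps$ with the following property. For all $L\in D_{n,m}$, the action of $\tilde h$ on the $(-1)$-eigenspace of $\gamma$ in $\Psi(L)$ is conjugate to $\eps L(h)$. In particular,
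$$
\tr L(h)=\frac{\eps}{2}\Big(\tr\Psi(L)(\tilde h)-\tr\Psi(L)(\tilde h\gamma)\Big).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{propVan}(b), and since $d-1$ is even,
$$
\tr\Psi(L)(g)-m=\sum_j(-1)^j\tr\big(g\mid H^j(X_u,L)\big)-n\,e(X_u).
$$
Trivialize $p$ along the loop $g$. This gives a homeomorphism $\phi$ of $X_u$, and a homotopy in $X$ between the inclusion of $X_u$ and its composition with $\phi$. The homotopy lifts $\phi$ to a $\pi_1(X)$-equivariant self-map of the preimage of $X_u$ in the universal cover of $X$. On cellular chains we obtain matrices over $\bZ[\pi_1(X)]$. They do not depend on $L$, and they induce the monodromy on $H^*(X_u,L)$. Now (a) follows from the Hopf trace formula.

For (b), take the base point of $U$ and the meridian $\gamma$ in a punctured tubular neighborhood of $\Delta^\circ$. The meridian is central in the fundamental group of this neighborhood. By Lemma \ref{lemJets}(b), $h$ lifts to an element $\tilde h$ of that group. Apply Lemma \ref{lemPL}(b), with $\eps=\kappa(\tilde h)$.
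\end{proof}

\begin{theorem}\label{thmIso}
The set $D_{n,m}$ is Zariski closed in $\mb(X,n)$, and $\Psi:D_{n,m}\to C_{n,m}$ is an isomorphism of varieties defined over $\bQ$. A point $L$ is integral if and only if $\Psi(L)$ is.
\end{theorem}

\begin{proof}
By Proposition \ref{propVan} and Theorem \ref{thmClass2}, the semi-simple representations of reflection type are exactly the sums of a trivial representation and of $\Van(L)$, for a unique semi-simple $L$, possibly zero. By Lemma \ref{lemPL}(b), the $(-1)$-eigenspace of $\gamma$ has dimension $\rk L$. Hence $\Psi$ is a bijection from $D_{n,m}$ onto $C_{n,m}$.

Let $\Phi:C_{n,m}\to\mb(X,n)$ be the inverse map. By Lemma \ref{lemTr}(b), it pulls trace functions back to regular functions with rational coefficients. So $\Phi$ is a morphism defined over $\bQ$. By Lemma \ref{lemTr}(a), every trace function on $C_{n,m}$ lies in the image of $\Phi^*$. So $\Phi$ is a closed immersion, and its image is $D_{n,m}$.

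If $L$ is integral, then the traces of $\Psi(L)$ are algebraic integers by Lemma \ref{lemTr}(a). If $\Psi(L)$ is integral, then the eigenvalues of $L$ are algebraic integers by Lemma \ref{lemTr}(b).
\end{proof}

For geometric origin we have to pass from the plane $\Pi$ back to $U$. This is the reason for choosing $\Pi$ generic over $\Bbbk$. The proof is a standard spreading out argument.

\begin{lemma}\label{lemSpread}
Let $E$ be an irreducible local system on $U$. If $E|_{\Pi\cap U}$ is of geometric origin, then so is $E$.
\end{lemma}

\begin{proof}
Choose a dense open subset $\Pi^\circ\subset\Pi\cap U$ and a smooth projective family over $\Pi^\circ$ whose $j$-th cohomology contains $E|_{\Pi^\circ}$. These data spread out over a smooth $\Bbbk$-variety $T$, the original data corresponding to a $\Bbbk$-generic point of $T(\bC)$. Since $\Pi$ is generic, $T$ dominates the variety of planes through $u_0$. Put
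$$
\cP=\{(u,\tau)\in U\times T\mid u\in\Pi_\tau\},\qquad \pi:\cP\to T .
$$
We have a dense open subset $\cP^\circ\subset\cP$ and a smooth projective morphism $g$ onto $\cP^\circ$. After shrinking $T$ over $\Bbbk$, the map $\cP^\circ\to T$ has a relative normal crossings compactification, and so is a topological fiber bundle.

Denote the pull-back of $E$ to $\cP$ by $E'$. The direct image of $\mathcal Hom(E',R^jg_*\bC)$ under $\cP^\circ\to T$ is a non-zero local system $M$. Since $E'$ is irreducible on the fibers, the evaluation map $E'\otimes\pi^*M\to R^jg_*\bC$ is injective on $\cP^\circ$. Hence the local system $E'\otimes\pi^*M$ on $\cP$ is of geometric origin.

Restricting it to the section $\{u_0\}\times T$ shows that $M$ is of geometric origin. Then so is $E'$, which is a summand of $E'\otimes\pi^*M\otimes\pi^*M^\vee$. The lemma follows because $\cP\to U$ is dominant.
\end{proof}

\begin{prop}\label{propGeo}
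A point $L\in D_{n,m}$ is of geometric origin on $X$ if and only if $\Psi(L)$ is of geometric origin on $Y$.
\end{prop}

\begin{proof}
We may assume that $L$ is irreducible. Over $f^{-1}U$, the local system $\Psi(L)$ is the sum of $f^*\Van(L)$ and a constant one. By Lemma \ref{lemSpread}, $\Psi(L)$ is of geometric origin if and only if $\Van(L)$ is of geometric origin on $U$.

If $L$ is of geometric origin, then so are $\cH(L)$ and its summand $\Van(L)$.

Conversely, assume that $\Van(L)$ is of geometric origin. Its pull-back extends to a local system on the whole of $S$, because $\gamma^2$ acts trivially. Restrict this extension to a component $S_1$ of the reduced preimage of $\Delta^\circ$. By Lemma \ref{lemPL}(b), the restriction has as a summand the pull-back of $L$ twisted by a character of order at most two. So the pull-back of $L$ to $S_1$ is of geometric origin. Since $S_1\to\Delta^\circ\to X$ is dominant, so is $L$.
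\end{proof}

\section{Cohomology jump loci}\label{secJump}

From now on $X$ is any smooth projective variety, of any dimension $d$. By Proposition \ref{propVan}(c), the previous section deals with the jump loci of the single function $h^d-h^{d-1}$, on varieties of odd dimension. In this section we reduce all other jump loci to this case.

For a semi-simple local system $L$ of rank $n$, put $h_j=h^{d+j}(X,L)$, so that $h_j=h_{-j}$. We call $\sum_jh_jz^j$ the centered Poincar\'e polynomial of $L$. For $s\ge0$ put
$$
[s]=z^{-s}+z^{-s+2}+\dots+z^{s}.
$$
These form a basis of the symmetric Laurent polynomials. For $r\ge s$ we have $[r][s]=[r-s]+[r-s+2]+\dots+[r+s]$.

\begin{defn}
Let $\eps_s(L)$ be the coefficient of $z^0$ minus the coefficient of $z^{-1}$ in the product $[s]\cdot\sum_jh_jz^j$. Explicitly,
$$
\eps_s(L)=\sum_{j=-s-1}^{s}(-1)^{s-j}h_j .
$$
\end{defn}

For $s\ge d$ we have $\eps_s(L)=(-1)^{s+d}\,n\,e(X)$. With $\eps_{-1}=0$, we also have $\eps_s+\eps_{s-1}=h_s-h_{s+1}$. Therefore
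\begin{equation}\label{eqH}
h_j=\sum_{s=j}^{d}(\eps_s+\eps_{s-1})\qquad\text{for }0\le j\le d .
\end{equation}

\begin{lemma}\label{lemP}
Let $\alpha_0,\dots,\alpha_d$ be non-negative integers. There are an integer $c>0$ and a simply connected smooth projective variety $P$, with $d+\dim P$ odd and at least $3$, whose centered Poincar\'e polynomial $\sum_sp_s[s]$ satisfies $p_s=c\,\alpha_s$ for $0\le s\le d$.
\end{lemma}

\begin{proof}
Choose $\nu>3d+2$ with $d+\nu$ odd. The centered Poincar\'e polynomial of $\bP^1\times\bP^{\nu-1}$ is $[\nu]+[\nu-2]$.

For $0\le s\le d$, let $Z_s\subset\bP^{\nu-1}$ be a smooth cubic hypersurface in a linear subspace, of dimension $\nu-s-2$. Its centered Poincar\'e polynomial is $[\nu-s-2]+\mu_s$, where $\mu_s>0$ is the primitive middle Betti number. A copy of $Z_s$ in a fiber of $\bP^1\times\bP^{\nu-1}\to\bP^1$ has codimension $s+2$. Blowing it up adds
$$
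\big([\nu-s-2]+\mu_s\big)\,[s]
$$
to the centered Poincar\'e polynomial. This is $\mu_s[s]$ plus terms $[r]$ with $r\ge\nu-2s-2>d$.

Put $c=\mu_0\cdots\mu_d$. Let $P$ be obtained by blowing up $c\,\alpha_s/\mu_s$ copies of $Z_s$ for each $s$, all placed in distinct fibers.
\end{proof}

\begin{theorem}\label{thmBeta}
Let $\beta=\sum_{s=0}^d\alpha_s\eps_s$, with $\alpha_s$ non-negative integers. There exist a smooth projective surface $Y$ and integers $a$ and $c>0$ with the following property. For all $n$ and $k$, the set
$$
\{L\in\mb(X,n)\mid\beta(L)\ge k\}
$$
is closed. If it is non-empty, it is isomorphic over $\bQ$ to a union of connected components of $\mb(Y,an-ck)$. The isomorphism and its inverse preserve integrality and geometric origin.
\end{theorem}

\begin{proof}
Take $P$ and $c$ as in Lemma \ref{lemP}, and put $X'=X\times P$ and $d'=\dim X'$. Pull-back identifies $\mb(X,n)$ with $\mb(X',n)$, and respects integrality and geometric origin in both directions. By the K\"unneth formula,
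$$
h^{d'}(X',L)-h^{d'-1}(X',L)=\sum_sp_s\,\eps_s(L)=c\,\beta(L)+c'n,
$$
where $c'=\sum_{s>d}(-1)^{s+d}p_s\,e(X)$.

Apply Sections \ref{secDisc}--\ref{secChar} to $X'$. By Proposition \ref{propVan}(c) and additivity, $\rk\Van(L)=an-c\,\beta(L)$, with $a$ independent of $L$ and $n$. So the set in question is $D_{n,\,an-ck}$. The theorem follows from Theorem \ref{thmIso} and Proposition \ref{propGeo}.
\end{proof}

\begin{cor}{\bf [= Theorem \ref{thmMain}.]}\label{corMain}
The conclusion of Theorem \ref{thmBeta} holds for $\beta(L)=h^i(X,L)$. It also holds for any sum of such functions.
\end{cor}

\begin{proof}
By (\ref{eqH}) and the symmetry $h_j=h_{-j}$, these functions are non-negative integer combinations of $\eps_0,\dots,\eps_d$.
\end{proof}

\begin{rmk}
Taking $\beta=\eps_{d-1-j}$ in Theorem \ref{thmBeta} gives a restriction on the way Betti numbers can jump. For $0\le j<d$, the function
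$$
h^j(X,L)-2h^{j-1}(X,L)+2h^{j-2}(X,L)-\dots
$$
is upper semi-continuous on $\mb(X,n)$, since it differs from $\eps_{d-1-j}$ by a constant.
\end{rmk}

Next we allow constraints coming from other varieties. Let $g:T\to X$ be a morphism, where $T$ is smooth and projective but possibly disconnected. Put $b_T(L)=\sum_jh^j(T,g^*L)$.

\begin{prop}\label{propDom}
Let $\varphi:\mb(X,n)\to\bZ$ be a function such that $\varphi$ and $b_T-\varphi$ are both upper semi-continuous. Then every irreducible component $Z$ of $\{\varphi\ge k\}$ is isomorphic to an irreducible component of $\mb(Y,m)$, for some smooth projective surface $Y$ and some $m$. The isomorphism and its inverse preserve integrality and geometric origin.
\end{prop}

\begin{proof}
Embed $T$ in $X\times\bP^r$ over $X$, so that each component has codimension at least two. Let $X'$ be the blow-up along $T$. Pull-back identifies $\mb(X,n)$ with $\mb(X',n)$, and respects the two properties in both directions. By the blow-up formula, $b_{X'}-b_T$ is a non-negative combination of the total Betti numbers of $L$ on $X$ and on the components of $T$. Hence $b_{X'}-\varphi$ is upper semi-continuous.

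Let $L_0$ be a general point of $Z$, and put $k'=b_{X'}(L_0)$. Then $Z$ is contained in $\{b_{X'}\ge k'\}$. Near $L_0$ we have $b_{X'}-\varphi\le k'-\varphi(L_0)$, so $b_{X'}\ge k'$ implies $\varphi\ge\varphi(L_0)\ge k$. Thus $\{b_{X'}\ge k'\}$ coincides with $Z$ near $L_0$, and $Z$ is one of its irreducible components. Now apply Corollary \ref{corMain} to $X'$ and to the function $b_{X'}$.
\end{proof}

\begin{cor}{\bf [= Theorem \ref{thmTw}.]}\label{corTw}
If $W$ is of geometric origin, the conclusion of Proposition \ref{propDom} holds for the irreducible components of $\cV^i_k(X,n;W)$.
\end{cor}

\begin{proof}
Write $W=\bigoplus_lW_l$ with $W_l$ irreducible. Choose $g:T\to X$ such that $Rg_*\bC_T\cong K\oplus\bigoplus_lW_l[-j_l]$ for some complex $K$. Put $\varphi(L)=h^i(X,L\otimes W)$. By the projection formula,
$$
b_T(L)-\varphi(L)=\sum_jh^j(X,L\otimes K)+\sum_{j\ne i}h^j(X,L\otimes W),
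$$
which is upper semi-continuous.
\end{proof}

\section{Isolated points and rigid local systems}\label{secRigid}

In this section we prove Theorem \ref{thmEq}. Let $G\subset GL(V)$ be a reductive group and $\rho:\pi_1(X)\to G$ a rigid representation. Let $H$ be the Zariski closure of its image. Decompose $V=V_1\oplus\dots\oplus V_r$ into irreducible $H$-modules, and let $L_1,\dots,L_r$ be the corresponding local systems.

Put $G'=\prod_lGL(V_l)$. Since $H$ is reductive, $G'/H$ is affine. So there are a $G'$-module $M$ and a vector $v\in M$ with closed orbit and stabilizer $H$. Enlarging $M$, we may assume that $M=\bigoplus_jM_j$, where each $M_j$ is a tensor product of copies of the $V_l$ and their duals. For a tuple $L'=(L'_1,\dots,L'_r)$ of local systems, let $M_j(L')$ be the corresponding tensor product.

\begin{lemma}\label{lemG}
The tuple $L=(L_1,\dots,L_r)$ is an isolated point of the set of $L'\in\prod_l\mb(X,\dim V_l)$ which satisfy $h^0(X,M_j(L'))\ge h^0(X,M_j(L))$ for all $j$.
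\end{lemma}

\begin{proof}
Take a sequence of such tuples converging to $L$. The $L_l$ are irreducible, so it lifts to a sequence of representations $\rho_\nu:\pi_1(X)\to G'$ converging to $\rho$. The spaces of $\rho_\nu$-invariants in $M$ have dimension at least $\dim M^H$, and every limit of them is contained in $M^H$. So they converge to $M^H$. Choose $\rho_\nu$-invariant vectors $v_\nu\to v$.

By Luna's slice theorem \cite{Lu}, for large $\nu$ there are elements $g_\nu\to1$ of $G'$ such that the stabilizer of $v_\nu$ lies in $g_\nu Hg_\nu^{-1}$. Then the $g_\nu^{-1}\rho_\nu g_\nu$ take values in $H\subset G$ and converge to $\rho$. By rigidity, for large $\nu$ they have the same character on $V$ as $\rho$. Only finitely many tuples have a given total character, so the sequence is eventually constant.
\end{proof}

\begin{prop}\label{propG}
There are a smooth projective surface $Y$ and an isolated point $E$ of some $\mb(Y,m)$ with the following property. If $E$ is integral, respectively of geometric origin, then so are $L_1,\dots,L_r$.
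\end{prop}

\begin{proof}
Form a finite family $(L_\alpha)_{\alpha\in J}$ as follows. For each $l$, include one copy of $L_l$ and one copy of $L_l^\vee$. In addition, for each tensor factor of each $M_j(L)$, include a copy of that factor. The external tensor product $\bL=\boxtimes_\alpha L_\alpha$ is an irreducible local system on $X^J$.

Every $\bL'$ close to $\bL$ is irreducible. Hence it is an external tensor product of irreducible local systems $L'_\alpha$. The $\alpha$-th factor of $\pi_1(X^J)$ spans an algebra of dimension $(\rk L'_\alpha)^2$, and this dimension is lower semi-continuous. The product of the ranks is fixed, so $\rk L'_\alpha=\rk L_\alpha$. Restricting the character to each factor then shows that $L'_\alpha$ is close to $L_\alpha$.

For $A\subset J$, let $g_A:X\to X^J$ be the identity in the coordinates belonging to $A$, and constant in the others. Then $g_A^*\bL'$ is a fixed multiple of $\bigotimes_{\alpha\in A}L'_\alpha$. The function
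$$
\varphi(\bL')=\sum_{A\subset J}h^0(X,g_A^*\bL')
$$
satisfies the hypothesis of Proposition \ref{propDom}, with $T$ a disjoint union of copies of $X$.

Suppose that $\bL'$ is close to $\bL$ and $\varphi(\bL')\ge\varphi(\bL)$. By semi-continuity, no term of the sum drops. The two-element subsets $A$ then show that the $L'_\alpha$ are copies of the members of a single tuple $L'=(L'_1,\dots,L'_r)$ and of their duals, in the same pattern as for $L$. The subsets corresponding to the $M_j$ show that $L'$ satisfies the inequalities of Lemma \ref{lemG}. Hence $\bL'\cong\bL$.

So $\bL$ is an isolated point of $\{\varphi\ge\varphi(\bL)\}$. Let $E$ be its image under Proposition \ref{propDom}. Either property passes from $E$ to $\bL$, and from $\bL$ to each $L_l$ by restriction to a factor of $X^J$.
\end{proof}

\begin{theorem}{\bf [= Theorem \ref{thmEq}.]}
For each of the two properties $\mathbf P$, the statements {\rm(a)}, {\rm(b)} and {\rm(c)} are equivalent.
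\end{theorem}

\begin{proof}
Statement (a) is contained in the case $k=0$ of (b), and in the case $G=GL_m$ of (c).

Assume (a). The direct sum maps $\prod_l\mb(Y,m_l)\to\mb(Y,\sum_lm_l)$ have finite fibers. So the irreducible summands of an isolated point of $\mb(Y,m)$ are isolated. Hence all isolated points of $\mb(Y,m)$ have property $\mathbf P$, for every smooth projective surface $Y$.

An isolated point of $\cV^i_k(X,n;W)$ is an irreducible component of it, so (b) follows from Corollary \ref{corTw}. Every representation of $G$ is a summand of a faithful one, so (c) follows from Proposition \ref{propG}.
\end{proof}

\begin{thebibliography}{Sim93b}

\bibitem[Ara92]{A92} D. Arapura, \textsl{Higgs line bundles, Green--Lazarsfeld sets, and maps of K\"ahler manifolds to curves.} Bull. Amer. Math. Soc. 26 (1992), 310--314.

\bibitem[Ara97]{A97} D. Arapura, \textsl{Geometry of cohomology support loci II: integrability of Hitchin's map.} arXiv:alg-geom/9701014.

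\bibitem[AGV88]{AGV} V. Arnold, S. Gusein-Zade, A. Varchenko, \textsl{Singularities of differentiable maps. Vol. II.} Birkh\"auser, Boston, 1988.

\bibitem[BBD82]{BBD} A. Beilinson, J. Bernstein, P. Deligne, \textsl{Faisceaux pervers.} Ast\'erisque 100 (1982), 5--171.

\bibitem[Bry86]{Br} J.-L. Brylinski, \textsl{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques.} Ast\'erisque 140--141 (1986), 3--134.

\bibitem[BW15]{BW15} N. Budur, B. Wang, \textsl{Cohomology jump loci of differential graded Lie algebras.} Compos. Math. 151 (2015), 1499--1528.

\bibitem[BW20]{BW20} N. Budur, B. Wang, \textsl{Absolute sets and the decomposition theorem.} Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020), 469--536.

\bibitem[CS08]{CS} K. Corlette, C. Simpson, \textsl{On the classification of rank-two representations of quasiprojective fundamental groups.} Compos. Math. 144 (2008), 1271--1331.

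\bibitem[EG18]{EG} H. Esnault, M. Groechenig, \textsl{Cohomologically rigid local systems and integrality.} Selecta Math. 24 (2018), 4279--4292.

\bibitem[GM88]{GM} W. Goldman, J. Millson, \textsl{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds.} Publ. Math. Inst. Hautes \'Etudes Sci. 67 (1988), 43--96.

\bibitem[GoM88]{GoM} M. Goresky, R. MacPherson, \textsl{Stratified Morse theory.} Springer-Verlag, Berlin, 1988.

\bibitem[GL91]{GL} M. Green, R. Lazarsfeld, \textsl{Higher obstructions to deforming cohomology groups of line bundles.} J. Amer. Math. Soc. 4 (1991), 87--103.

\bibitem[KK81]{KK} M. Kashiwara, T. Kawai, \textsl{On holonomic systems of microdifferential equations. III.} Publ. Res. Inst. Math. Sci. 17 (1981), 813--979.

\bibitem[KS90]{KS} M. Kashiwara, P. Schapira, \textsl{Sheaves on manifolds.} Springer-Verlag, Berlin, 1990.

\bibitem[Kat96]{K} N. Katz, \textsl{Rigid local systems.} Annals of Mathematics Studies 139, Princeton University Press, 1996.

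\bibitem[KP22]{KP} C. Klevdal, S. Patrikis, \textsl{$G$-cohomologically rigid local systems are integral.} Trans. Amer. Math. Soc. 375 (2022), 4153--4175.

\bibitem[Lun73]{Lu} D. Luna, \textsl{Slices \'etales.} Bull. Soc. Math. France, M\'emoire 33 (1973), 81--105.

\bibitem[Pro76]{Pr} C. Procesi, \textsl{The invariant theory of $n\times n$ matrices.} Adv. Math. 19 (1976), 306--381.

\bibitem[Sab05]{Sab} C. Sabbah, \textsl{Polarizable twistor $\mathcal D$-modules.} Ast\'erisque 300 (2005).

\bibitem[Ser58]{Se} J.-P. Serre, \textsl{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$.} Symposium internacional de topolog\'ia algebraica, Mexico City, 1958, 24--53.

\bibitem[Sim92]{S92} C. Simpson, \textsl{Higgs bundles and local systems.} Publ. Math. Inst. Hautes \'Etudes Sci. 75 (1992), 5--95.

\bibitem[Sim93a]{S93a} C. Simpson, \textsl{Subspaces of moduli spaces of rank one local systems.} Ann. Sci. \'Ec. Norm. Sup\'er. 26 (1993), 361--401.

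\bibitem[Sim93b]{S93b} C. Simpson, \textsl{Some families of local systems over smooth projective varieties.} Ann. of Math. 138 (1993), 337--425.

\bibitem[Tra26]{T} Q.-A. Tran, \textsl{Rank two cohomology jump loci on projective varieties.} arXiv:2610.36251.

\end{thebibliography}

\end{document}
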